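\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact critical laws for the focusing transition in stadium-like billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The transition from a rectangular billiard to a stadium with focusing parabolic ends has been classified as continuous on the basis of numerical fits for an approximate map. We prove continuity for the typical orbit and find its critical behavior, both for that map and for the exact billiard. As the deformation $\eps$ tends to zero, KAM circles around elliptic periodic orbits fill at least the fraction $3\ln2-\pi^2/8=0.8457\ldots$ of every region of phase space. On these circles the roughness after $n$ collisions is asymptotically distributed as $\eps\ln[\min(n,\eps^{-1/2})]/(\sqrt{10\pi^3}\,|Z|)$, with $Z$ standard normal, up to and including $n=\infty$. The median saturation roughness of any fixed ensemble with a density therefore lies between $0.034$ and $0.054$ times $\eps\ln(1/\eps)$ for small $\eps$. The same constants hold for generic symmetric analytic ends that form obtuse corners, even if the ends are mostly dispersing. The chaotic sea occupies at most $15.43\%$ of phase space in the limit; we do not determine the roughness averaged over the sea alone.
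\end{abstract}

\maketitle

\section{Introduction}

A phase transition is classified by the behavior of an order parameter at the critical point. The order parameter may jump, or it may vanish with a singular law shared by many systems. This classification has been carried over to the loss of integrability in area-preserving maps and billiards, with the long-time spread of an action variable as order parameter \cite{LYO,oval}. For smooth perturbations of size $\eps$, Kolmogorov-Arnold-Moser (KAM) theory explains why the spread vanishes. Spanning invariant curves confine the motion, and islands and chaotic layers together have area $O(\sqrt\eps)$ \cite{Poschel}.

Stadium-like billiards lie outside that theory. They are obtained from a rectangle of width $a$ and length $l$ by replacing two sides with parabolas of depth $|b|$ \cite{LR,LLL}. The unfolded wall has corners, so the angular kick is discontinuous however small $b$ is. Da Fonseca and Leonel \cite{FL} studied the roughness, the temporal standard deviation of the flight angle, in an approximate map for this table. They reported a first-order transition for dispersing parabolas and a continuous one for focusing parabolas. For the latter they fitted a saturation exponent $0.28(2)$ and a crossover exponent $-1.49(5)$ to orbits started in the chaotic sea, and they interpreted the islands as topological defects. Later work developed the dispersing side \cite{FPOL1,FPOL2}. As Ref.~\cite{FPOL1} points out, the vanishing of the order parameter on the focusing side is an extrapolation, and it concerns the map rather than the billiard.

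The nearest analytical results concern piecewise linear maps. Periodic orbits of the sawtooth map solve a linear difference equation \cite{PV,CM}, and its elliptic regime was studied in Refs.~\cite{Ashwin,LV}. For a piecewise rotation of two half-planes, Goetz and Quas constructed islands around orbits coded by rational rotations \cite{GQ}. Cheung, Goetz and Quas showed that those islands have density
\begin{equation}
\rho=3\ln2-\frac{\pi^2}{8}=0.8457\ldots
\end{equation}
in the plane \cite{CGQ}. This constant, and the idea of summing the areas of rotationally coded islands, are theirs. Their map is a piecewise isometry, so nonlinear stability is not an issue there. We also rely on the work of Beck and Borda on sums along a rigid rotation \cite{Beck,Borda1,Borda2}.

In this work we show that the same constant governs the nonlinear billiard as $b\to0$, and we use this to control the roughness for all times. We construct of the order of $|b|^{-1}$ island chains, with periods of order $|b|^{-1/2}$, and prove that their KAM circles have total weight $\rho$ in the limit (Theorem~\ref{area}). We then find the limit law of the roughness on them (Theorem~\ref{law}). Since $\rho>1/2$, this determines the order of the median roughness of the entire ensemble, whatever the other orbits do (Theorem~\ref{median}). The median vanishes as $|b|\ln(1/|b|)$ and its susceptibility diverges. We take the median as order parameter; it is a different statistic from the mean over the sea fitted in Ref.~\cite{FL}.

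Section~\ref{s2} defines the model and constructs the islands. Section~\ref{s3} derives their area and the scaling law of the roughness. Section~\ref{s4} draws the consequences for the transition, and Sec.~\ref{s5} concludes.

\section{The model and its island chains}
\label{s2}

We measure lengths in units of $a$ and set $\lambda=l/a$. The table is
\[
|x|\le\tfrac12,\qquad -\eps G(x)\le y\le\lambda+\eps G(x),\qquad \eps>0.
\]
The profile $G$ is even and real analytic near $[-\frac12,\frac12]$, with $G(\frac12)=0$ and $G'(\frac12)<0$. The last condition says that the four corners are obtuse. We normalize $G$ so that the odd function $f=-2G'$ has $f(\frac12)=\frac12$, and we assume one of
\[
\text{(P)}\quad f(x)=x,\qquad\qquad\text{(N)}\quad f''(\tfrac12)\ne0 .
\]
Case (P) is the focusing parabola, with $\eps=16|b|/a$. Case (N) is the generic profile.

Unfold the table across its straight sides. Let $x_n$ be the position of the $n$th collision with a curved wall, and let $\psi_n$ be the angle between the next flight and the $y$ axis. With $s(x)=x-\lfloor x+\frac12\rfloor$ and $s_n=s(x_n)$, the motion is
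\begin{equation}
\begin{aligned}
x_{n+1}&=x_n+\big[\lambda+\kappa\eps\,G(s_n)+\kappa\eps\,G(s_{n+1})\big]\tan\psi_n,\\
\psi_{n+1}&=\psi_n-K\big(\eps f(s_{n+1})\big).
\end{aligned}
\label{map}
\end{equation}
We treat two versions together, with $x$ taken modulo 1.

The \emph{approximate map} has $\kappa=0$ and $K(y)=y$, and it preserves $dx\,d\psi$. In case (P), with $\xi=x+\frac12$, it is the focusing map of Ref.~\cite{FL}.

The \emph{exact billiard} has $\kappa=1$ and $K(y)=2\arctan(y/2)$. The flight length is a generating function, with momentum $\sin\psi+\frac\eps2f(s)\cos\psi$, so the area form $(\cos\psi-\frac\eps2f(s)\sin\psi)\,dx\,d\psi$ is preserved.

For the billiard, Eq.~(\ref{map}) holds when $\psi$ stays away from $\pm\pi/2$ and $\eps$ is small, because the walls have slope $O(\eps)$. All orbits constructed below are of this kind. About the other orbits we use only $|\psi_n|\le\pi/2$, so the rule that continues the map at grazing angles is irrelevant.

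\subsection{Periodic orbits of a linear model}

At $\eps=0$ the rotation number is $\nu=\lambda\tan\psi$. For a reduced fraction $p/q$ define
\begin{equation}
\psi_*=\arctan\frac{p}{q\lambda},\quad t=\tan\psi_*,\quad c=\frac{\lambda}{\cos^2\psi_*},\quad
\theta=\sqrt{\eps c},\quad \tau=q\theta,\quad R=\frac\theta4\cot\frac\tau2 .
\end{equation}
We shall see that $\tau$ is the rotation angle of the island per period and $R$ is its half-width. Let $r$ be the inverse of $p$ modulo $q$, let $\|\cdot\|$ be the distance to the nearest integer, and put
\[
\Gamma(p/q)=\sum_{1\le m\le q/2}m^{-5/4}\,\|mr/q\|^{-1}.
\]
This quantity is rarely large. For each $m$, the sum of $\|mr/q\|^{-9/10}$ over all residues $r$ with $q\nmid mr$ is $O(q)$. Subadditivity of the power $9/10$ and convergence of $\sum m^{-9/8}$ give $\sum_{p\bmod q}\Gamma^{9/10}=O(q)$. Hence
\begin{equation}
\#\{p\bmod q:\ \Gamma(p/q)>L\}\le CqL^{-9/10}
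\label{bad}
\end{equation}
with an absolute constant $C$.

Fix $L\ge1$ and two finite unions of compact intervals,
\[
J\subset\mathbb R\setminus\{\pm\sqrt3\lambda\},\qquad I\subset(0,\pi)\setminus\{\pi/2,\,2\pi/3\}.
\]
We call $p/q$ \emph{good} if $p/q\in J$, $\tau\in I$ and $\Gamma\le L$. Then $q$ is of order $\eps^{-1/2}$, and $\theta$ and $R$ are of order $1/q$. In the rest of this section $\eps\to0$, and all estimates are uniform over good fractions for the fixed triple $(J,I,L)$.

Our reference orbit is $\bar x_n=\frac12+\frac1{2q}+\frac{np}q$. Put $\sigma_n=s(\bar x_n)$, so that $\sigma_n=-\frac12+(j+\frac12)/q$ with $j=np\bmod q$. With the notation $Dg_n=g_n-g_{n-r}$,
\begin{equation}
D\sigma_n=\frac1q-\mathbf 1_{q|n},\qquad \sigma_{-r-n}=-\sigma_n .
\label{sig}
\end{equation}
We write $\overline F$ for the integral of $F$ over $[-\frac12,\frac12]$.

\begin{lemma}\label{sums}
If $F$ has $C^2$ norm $O(1)$ on $[-\frac12,\frac12]$, the sum of $F(\sigma_n)-\overline F$ over at most $q$ consecutive indices is $O(q^{1/4})$.
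\end{lemma}

\begin{proof}
For a $q$-periodic sequence let $\hat g(m)=q^{-1}\sum_{n\bmod q}g_ne^{-2\pi imn/q}$, where $-q/2<m\le q/2$. For $m\neq0$ put $\beta_m=1/(q\|mr/q\|)$. Then
\begin{equation}
\frac2q\le\beta_m\le1,\qquad \sum_{m\ne0}|m|^{-5/4}\beta_m\le\frac{2L}q,\qquad
|\hat g(m)|\le q\beta_m|\widehat{Dg}(m)| .
\label{four}
\end{equation}
The last bound holds because $D$ multiplies $\hat g(m)$ by $1-e^{-2\pi imr/q}$. For $g_n=F(\sigma_n)$, Eq.~(\ref{sig}) gives $\sum_n|Dg_n|=O(1)$, so
\begin{equation}
\hat g(m)=O(\beta_m)\qquad(m\ne0).
\label{coef}
\end{equation}
Also $\hat g(0)=\overline F+O(q^{-2})$ by the midpoint rule. A sum of $e^{2\pi imn/q}$ over consecutive $n$ is $O(q/|m|)$, and $q\sum\beta_m/|m|=O(q^{1/4})$ by Eq.~(\ref{four}).
\end{proof}

The first approximation to the displacement $x_n-\bar x_n$ replaces $f'$ by its mean $\overline{f'}=1$:
\begin{equation}
v_{n+1}-2v_n+v_{n-1}=-\theta^2\,[f(\sigma_n)+v_n].
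\label{lin}
\end{equation}

\begin{lemma}\label{linear}
Equation~(\ref{lin}) has a unique $q$-periodic solution. It satisfies $v_n=O(q^{-1})$, $v_{n+1}-v_n=O(q^{-7/4})$ and
\[
\max_n|\sigma_n+v_n|=\tfrac12-R+O(q^{-3/2}).
\]
\end{lemma}

\begin{proof}
The coefficients of $v$ are those of $f(\sigma_n)$ multiplied by $\theta^2/[4\sin^2(\pi m/q)-\theta^2]$. For $m\ne0$ this factor is $O(m^{-2})$, since $4\sin^2(\pi m/q)\ge16m^2/q^2$ and $\theta<\pi/q$. Oddness of $f$ gives $\hat v(0)=0$. The first two estimates now follow from Eqs.~(\ref{four}) and (\ref{coef}).

The function $f_1(x)=f(x)-x$ is odd and vanishes at $\pm\frac12$, so its periodic extension has a Lipschitz derivative. Thus $D[f_1(\sigma_n)]=q^{-1}f_1'(\sigma_n)+O(q^{-2})$. By Eqs.~(\ref{four}) and (\ref{coef}), the coefficients of $f_1(\sigma_n)$ are $O(\beta_m^2)$. Their contribution to $v$ is at most a constant times
\[
\sum m^{-2}\beta_m^2\le\sum\big(|m|^{-5/4}\beta_m\big)^{8/5}=O(q^{-8/5}).
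\]
It therefore suffices to prove the last claim for $f(x)=x$.

In that case put $y_n=\sigma_n+v_n$ and $d_n=Dy_n+\mathbf 1_{q|n}=1/q+Dv_n$. Applying $D$ to Eq.~(\ref{lin}) gives
\[
d_{n+1}-(2-\theta^2)d_n+d_{n-1}=\theta^2\,\mathbf 1_{q|n}.
\]
With $2\sin(\vartheta/2)=\theta$, the periodic solution is
\[
d_n=\tan\frac\vartheta2\;\frac{\cos[(n-q/2)\vartheta]}{\sin(q\vartheta/2)},\qquad 0\le n\le q .
\]
Since $q\vartheta=\tau+O(q^{-2})<\pi$, every $d_n$ is positive. Hence $y_0<y_r<y_{2r}<\dots<y_{(q-1)r}=y_{-r}$. The symmetry in Eq.~(\ref{sig}) and uniqueness give $y_{-r}=-y_0$, so $d_0=1-2\max|y_n|$. Finally $d_0/2=R+O(q^{-3})$.
\end{proof}

\subsection{Periodic orbits of the nonlinear system}

Introduce $z=(u,w)$ by $x_n=\bar x_n+u_n$ and $\psi_n=\psi_*+(\theta/c)w_n$. Replace $s_n$ by $\sigma_n+u_n$ in Eq.~(\ref{map}), continuing $G$ and $f$ analytically. By the implicit function theorem this defines analytic maps $T_n:z_n\mapsto z_{n+1}$ on a fixed complex ball about $0$, with $T_{n+q}=T_n$. A real orbit of these maps is an orbit of the original system as long as
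\begin{equation}
|\sigma_n+u_n|<\tfrac12 .
\label{adm}
\end{equation}
Taylor expansion gives
\begin{equation}
\begin{aligned}
u_{n+1}&=u_n+\theta w_n+\kappa\eps t\,[G(\sigma_n+u_n)+G(\sigma_{n+1}+u_n)]+O(q^{-2}|w_n|^2+q^{-3}),\\
w_{n+1}&=w_n-\theta f(\sigma_{n+1}+u_{n+1})+O(q^{-5}).
\end{aligned}
\label{branch}
\end{equation}
In particular, after shrinking the ball, $T_n-\mathrm{id}$ and its derivative are $O(1/q)$. Let $\Phi_n=T_{n-1}\circ\dots\circ T_0$.

We use the following comparison three times. Let $\tilde z_0,\dots,\tilde z_q$ lie in the concentric ball of half the radius. Suppose all partial sums of the defects $T_n(\tilde z_n)-\tilde z_{n+1}$ are bounded by $\eta=o(1)$. The errors $E_n=|\Phi_n(\tilde z_0)-\tilde z_n|$ then obey $E_n\le\eta+(C/q)\sum_{k<n}E_k$, and so
\begin{equation}
\Phi_n(\tilde z_0)=\tilde z_n+O(\eta),\qquad 0\le n\le q.
\label{gron}
\end{equation}

Let $\phi$ be the flow of the averaged oscillator
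\begin{equation}
\dot u=w,\qquad \dot w=-f_{\rm av}(u),\qquad
f_{\rm av}(u)=\int_{-1/2}^{1/2}f(x+u)\,dx=u+\tfrac13f''(\tfrac12)u^3+O(u^5).
\label{osc}
\end{equation}

\begin{lemma}\label{shadow}
(i) On a fixed complex ball, $\Phi_n=\phi^{n\theta}+O(q^{-1/4})$ for $0\le n\le q$. On any ball of radius $o(1)$ about $0$, the derivative of $\Phi_n$ is therefore a rotation through $n\theta$, up to $o(1)$.

(ii) The map $\Phi_q$ has a locally unique real fixed point $z^*$. Its orbit $z_n^*=\Phi_n(z^*)$ satisfies $u_n^*=v_n+O(q^{-3/2})$ and $w_n^*=O(q^{-3/4})$.
\end{lemma}

\begin{proof}
(i) Take $\tilde z_n=\phi^{n\theta}(z)$. Up to $O(q^{-2})$, the only defect is $-\theta[f(\sigma_{n+1}+\tilde u_n)-f_{\rm av}(\tilde u_n)]$, in the second component. Split the indices into blocks of length about $\sqrt q$. Freezing $\tilde u_n$ on each block changes the bracket by $O(q^{-1/2})$. Lemma~\ref{sums} bounds the frozen sum over a block by $O(q^{1/4})$. The partial sums of the defects are thus $O(q^{-1/4})$, and Eq.~(\ref{gron}) applies. The claim on derivatives follows from Cauchy's estimate and the linear part of Eq.~(\ref{osc}).

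(ii) Take the periodic sequence
\[
\tilde u_n=v_n,\qquad \tilde w_n=(v_{n+1}-v_n-2\kappa\eps t\,\overline G)/\theta=O(q^{-3/4}).
\]
By Eqs.~(\ref{lin}) and (\ref{branch}), the components of its defect are, up to $O(q^{-3})$,
\[
\kappa\eps t\,[G(\sigma_n)+G(\sigma_{n+1})-2\overline G]\qquad\text{and}\qquad
\theta\,v_{n+1}[1-f'(\sigma_{n+1})].
\]
By Lemma~\ref{sums}, the first has partial sums $O(q^{-7/4})$. For the second we sum by parts, using $\overline{f'}=1$ and Lemmas~\ref{sums} and \ref{linear}. Its partial sums are
\[
O\Big(\theta q^{1/4}\Big[\max|v_n|+\sum|v_{n+1}-v_n|\Big]\Big)=O(q^{-3/2}).
\]
Hence $\Phi_n(\tilde z_0)=\tilde z_n+O(q^{-3/2})$, and in particular $\Phi_q(\tilde z_0)-\tilde z_0=O(q^{-3/2})$. By (i), the derivative of $\Phi_q-\mathrm{id}$ near $0$ has a uniformly bounded inverse, because $\tau\in I$. The inverse function theorem gives $z^*=\tilde z_0+O(q^{-3/2})$, and (i) propagates this estimate along the orbit.
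\end{proof}

\subsection{Twist and KAM circles}

Linear ellipticity does not confine orbits for all times, so we must verify a twist condition. The oscillator $\ddot y+y+a_2y^2+a_3y^3+\dots=0$ has frequency $1+\Lambda A^2+\dots$ at amplitude $A$, where \cite{LL}
\begin{equation}
\Lambda=\tfrac38a_3-\tfrac5{12}a_2^2 .
\end{equation}
The first Birkhoff invariant of its time-$\tau$ map is a nonzero multiple of $\tau\Lambda$. In case (N), Eq.~(\ref{osc}) gives $\Lambda=f''(\frac12)/8\ne0$.

In case (P) the oscillator (\ref{osc}) is harmonic, and the twist appears on a larger scale. Put $(X,Y)=(\theta/c)(u,w)$, so that $Y=\psi-\psi_*$. On a fixed complex ball in these variables,
\[
\eps G(\sigma_n+u)=-\tfrac14cX^2+O(\theta),\qquad \eps f(\sigma_n+u)=\theta X+O(\theta^2).
\]
Up to $O(\theta^2)$, each $T_n$ is therefore an Euler step of size $\theta$ for
\begin{equation}
\dot X=\cos^2\psi_*\,[\tan(\psi_*+Y)-t]-\tfrac\kappa2X^2\tan(\psi_*+Y),\qquad \dot Y=-X .
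\label{big}
\end{equation}
By the comparison (\ref{gron}) in these variables, $\Phi_q$ is within $O(1/q)$ of the time-$\tau$ map of this flow.

For $\kappa=0$, Eq.~(\ref{big}) reads $\ddot Y+Y+tY^2+(\frac13+t^2)Y^3+\dots=0$. Thus
\[
\Lambda=\frac{3-t^2}{24},
\]
which is nonzero by the choice of $J$.

For $\kappa=1$, Eq.~(\ref{big}) has the Lagrangian $\frac12(\cos Y-t\sin Y)\dot Y^2+\cos Y$. Substitute $dy=\sqrt{\cos Y-t\sin Y}\,dY$, which gives $Y=y+\frac t4y^2+(\frac1{12}+\frac{t^2}6)y^3+\dots$. The equation $\ddot y=-\sin Y\,dY/dy$ then has $a_2=\frac{3t}4$ and $a_3=\frac16+\frac{19t^2}{24}$. Thus
\[
\Lambda=\frac{1+t^2}{16}>0 .
\]

We use Moser's small-twist theorem together with its measure estimate \cite{SM,Poschel,Shang}, in the following form. Consider exact area-preserving real-analytic maps
\begin{equation}
(\varphi,\mathcal I)\mapsto\big(\varphi+\varphi_0+\delta(\mathcal I+P_1),\ \mathcal I+\delta P_2\big),\qquad 0<|\delta|\le1,
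\label{kam}
\end{equation}
on a fixed annulus. Suppose $P_1,P_2\to0$ uniformly on a fixed complex neighborhood. Then, uniformly in $\varphi_0$ and $\delta$, a fraction $1-o(1)$ of the annulus is filled by invariant graphs whose oscillation in $\mathcal I$ is $o(1)$ and on which the map is smoothly conjugate to an irrational rotation. We call such curves KAM circles.

Define the sums along a rigid rotation
\begin{equation}
S_k(x,\nu)=\sum_{j=1}^kf\big(s(x+j\nu)\big).
\end{equation}

\begin{lemma}\label{chain}
Each good $p/q$ has an invariant chain of KAM circles, made of $q$ pieces labeled by the points $(\sigma_n,p/q)$. In the coordinates $(x,\nu)$, each piece lies within $O(1/q)$ of its label and has area $(1+o(1))\pi R^2\theta$. Pieces with different labels are disjoint. An orbit that starts in the piece $(\sigma,p/q)$ satisfies
\begin{equation}
\psi_k=\psi_0-\eps S_k(\sigma,p/q)+O(\eps)\qquad\text{uniformly for all }k\ge0 .
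\label{alltime}
\end{equation}
\end{lemma}

\begin{proof}
Work in the variables $z$ in case (N) and $(X,Y)$ in case (P). On a fixed complex ball, $\Phi_q$ is $o(1)$-close to the time-$\tau$ map of an oscillator with $|\Lambda|$ bounded below. It preserves the analytic continuation of the area form given after Eq.~(\ref{map}). A uniformly analytic change of variables, tangent to the identity at the fixed point, makes this form constant.

The multipliers are $e^{\pm i\tau}+o(1)$. By the choice of $I$ they stay away from roots of unity of order at most four. Birkhoff normalization \cite{SM} therefore gives, with uniform bounds,
\[
\zeta\mapsto\zeta\,e^{i(\varphi_0+\Lambda'|\zeta|^2)}+O(|\zeta|^4),
\]
where $|\Lambda'|$ is bounded below. The linear part of the normalization is an isometry up to $o(1)$.

In the working variables, the disc $|z-z^*|\le R$ has a radius $\varrho\to0$. Fix $\eta>0$. On the annulus $\eta\varrho\le|\zeta|\le\varrho$, with $\mathcal I=|\zeta|^2/\varrho^2$, the map has the form (\ref{kam}) with $\delta=\Lambda'\varrho^2$ and $P_1,P_2=O(\varrho)$. The KAM circles contained in $|z-z^*|\le(1-\eta)R$ thus have area $(1-O(\eta)-o(1))\pi R^2$ in the $z$ plane.

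On these circles, Lemma~\ref{shadow}(i) gives $|\Phi_n(z)-z_n^*|\le(1-\eta+o(1))R$ for $n\le q$. Lemmas~\ref{linear} and \ref{shadow}(ii) then give
\[
|\sigma_n+u_n|\le\tfrac12-\eta R+o(1/q)<\tfrac12 .
\]
The circles are invariant under $\Phi_q$, so Eq.~(\ref{adm}) holds for all times and they belong to the original system. Let $\eta\to0$ slowly, and take as pieces the images of this family under $\Phi_0,\dots,\Phi_{q-1}$. Their positions and areas follow from Lemma~\ref{shadow} and $d\nu/dw=(1+o(1))\theta$.

On the piece $(\sigma_n,p/q)$, the integers $\lfloor x_{k+1}+\frac12\rfloor-\lfloor x_k+\frac12\rfloor$ coincide with those of $\bar x_{n+k}$. This sequence has mean $p/q$, hence least period $q$. It determines the label, which proves disjointness.

Finally, $\psi_k$ stays within $O(\theta R)=O(\eps)$ of its value on the central periodic orbit. On that orbit $u^*=O(1/q)$, so summing the kicks in Eq.~(\ref{map}) gives Eq.~(\ref{alltime}) for $k\le q$. Both the central orbit and $S_k(\sigma,p/q)$ have period $q$, the latter because $f$ is odd. The estimate therefore holds for all $k$.
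\end{proof}

\section{Scaling properties and critical exponents}
\label{s3}

An \emph{ensemble} is a probability measure $\mu$ on $|x|\le\frac12$, $|\psi|<\pi/2$ that has a density and does not depend on $\eps$. It may be uniform on the whole phase space or on any small box. The roughness of one orbit is
\begin{equation}
\omega_n=\Big[\frac1n\sum_{k=1}^n\psi_k^2-\Big(\frac1n\sum_{k=1}^n\psi_k\Big)^2\Big]^{1/2},\qquad
\omega_\infty=\limsup_{n\to\infty}\omega_n .
\end{equation}
The observable of Ref.~\cite{FL} is an average of $\omega_n$ over initial conditions. All results below hold for the map and for the billiard, in both cases (P) and (N), and for every $\lambda>0$.

\subsection{Area of the islands}

\begin{theorem}\label{area}
There are invariant sets $\mathcal R_\eps$, made of KAM circles around elliptic periodic orbits, such that for every ensemble
\[
\lim_{\eps\to0}\mu(\mathcal R_\eps)=\rho=3\ln2-\frac{\pi^2}8 .
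\]
Let $q$ denote the period of the central orbit. For $0<y\le\pi$, the measure of the part of $\mathcal R_\eps$ on which $q\sqrt{\eps\lambda}/\cos\psi\le y$ tends to
\begin{equation}
\frac3{8\pi}\int_0^y\tau^2\cot^2\frac\tau2\,d\tau .
\label{period}
\end{equation}
\end{theorem}

\begin{proof}
Put $Q=\eps^{-1/2}$ and fix $(J,I,L)$. Give each label $(\sigma_n,p/q)$ with $\tau\in I$ the weight $\pi R^2\theta$, whether or not $p/q$ is good. The $q$ labels of one fraction have total weight $\frac\pi{16}\theta^2\tau\cot^2(\tau/2)$.

Choose any integer $N\to\infty$ with $N=o(Q)$. Let $U=(p_1/q_1,p_2/q_2)$ be a gap between consecutive Farey fractions of order $N$ that meets $J$. Its length is $|U|=1/(q_1q_2)\le1/N$. The reduced fractions in $U$ are
\[
\frac{ip_1+jp_2}{iq_1+jq_2},\qquad i,j\ge1\text{ coprime}.
\]
For fixed $y>0$, those with denominator at most $yQ$ correspond to coprime points in a right triangle whose two legs tend to infinity. By M\"obius inversion their number is $(1+o(1))\frac3{\pi^2}y^2Q^2|U|$, uniformly in $U$.

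On $U$ the quantity $\theta$ is constant up to a factor $1+o(1)$. The fractions thus have asymptotic density $\frac6{\pi^2}\theta^{-2}|U|\,\tau\,d\tau$, and their total weight is
\[
(\rho_I+o(1))|U|,\qquad \rho_I=\frac3{8\pi}\int_I\tau^2\cot^2\frac\tau2\,d\tau .
\]
Cut the $x$ circle into $N$ equal arcs. Each contains $q/N+O(1)$ of the points $\sigma_n$. Hence, uniformly over the boxes $B=\text{arc}\times U$,
\begin{equation}
\text{total weight of the labels in }B=(\rho_I+o(1))\,\text{area}(B).
\label{box}
\end{equation}
By Eq.~(\ref{bad}), the fractions in $J$ with $\tau\in I$ and $\Gamma>L$ have total weight at most $C_{J,I}L^{-9/10}$. Lemma~\ref{chain} now gives, for continuous $g$ of compact support,
\[
\Big|\int_{\text{good chains}}g\,dx\,d\nu-\rho_I\int_{\nu\in J}g\,dx\,d\nu\Big|\le C_{J,I}L^{-9/10}\sup|g|+o(1).
\]

Take an increasing sequence of triples in which $J$ and $I$ exhaust their allowed ranges and $C_{J,I}L^{-9/10}\to0$. Advance along it so slowly, as $\eps\to0$, that the $o(1)$ terms above still vanish, for $g$ in a countable dense family. Let $\mathcal R_\eps$ be the union of the chains that are good for the current triple. Indicator functions are bounded, so the convergence extends to all integrable $g$. The limiting fraction is
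\[
\frac3{8\pi}\int_0^\pi\tau^2\cot^2\frac\tau2\,d\tau=\frac3\pi\int_0^{\pi/2}y^2\cot^2y\,dy
=\frac3\pi\Big(\pi\ln2-\frac{\pi^3}{24}\Big)=\rho .
\]
The chains that are good for a fixed, sufficiently advanced triple account for all but an arbitrarily small part of this limit. Repeating the count with $I\cap(0,y]$ gives Eq.~(\ref{period}).
\end{proof}

\subsection{Growth and saturation of the roughness}

Let $Z$ be a standard normal variable.

\begin{theorem}\label{law}
Let $\eps\to0$ and $n\to\infty$ in any manner, with $n=\infty$ allowed, and put $n_*=\min(n,\eps^{-1/2})$. For every ensemble conditioned on $\mathcal R_\eps$,
\begin{equation}
\frac{\sqrt{10\pi^3}\;\omega_n}{\eps\ln n_*}\longrightarrow\frac1{|Z|}\qquad\text{in distribution}.
\label{scal}
\end{equation}
\end{theorem}

The proof uses two known results. First, if real numbers $y_m$ are separated by at least $\Delta$ modulo 1, the Montgomery-Vaughan inequality \cite{MV} gives
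\begin{equation}
\sum_{k=1}^n\Big|\sum_mA_me^{2\pi iky_m}\Big|^2=\big(n+O(1/\Delta)\big)\sum_m|A_m|^2 .
\label{mv}
\end{equation}
Second, if $\nu$ is random with a density, then as $M\to\infty$
\begin{equation}
\frac5{4\pi\ln^2M}\sum_{m=1}^M\frac1{m^2\|m\nu\|^2}\longrightarrow\frac1{Z^2}\qquad\text{in distribution}.
\label{borda}
\end{equation}
This is the L\'evy law behind Borda's limit theorems \cite{Borda1,Borda2}. In terms of the partial quotients $a_j$ and convergent denominators $q_j$ of $\nu$, the sum over $m<q_k$ equals $\frac{\pi^4}{90}\sum_{j\le k}a_j^2+O(\sum_{j\le k}a_j)$ \cite{Borda2}. Equation~(\ref{borda}) follows from this and the classical limits $\frac{2\ln^22}{\pi k^2}\sum_{j\le k} a_j^2\to Z^{-2}$, $k^{-2}\sum_{j\le k} a_j\to0$ and $k^{-1}\ln q_k\to\pi^2/(12\ln2)$.

Let $W_n(x,\nu)$ be the standard deviation of $S_1(x,\nu),\dots,S_n(x,\nu)$. A standard deviation is a seminorm, bounded by the root mean square. We need the following version of Borda's result, with a random starting point.

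\begin{lemma}\label{rot}
If $(x,\nu)$ has a fixed density, then $\sqrt{10\pi^3}\,W_n/\ln n\to1/|Z|$ in distribution.
\end{lemma}

\begin{proof}
By absolute continuity, errors that vanish in probability may be estimated for $(x,\nu)$ uniform on the unit torus.

The periodic function $f_1\circ s$ has mean zero and Fourier coefficients $O(|m|^{-3})$. Its sums along the rotation are bounded by $C\sum_{m\ge1} m^{-3}\|m\nu\|^{-1}$. This series is finite almost everywhere, since its square root is integrable. We may therefore take $f(x)=x$.

The Fourier coefficients of $s$ have modulus $1/(2\pi|m|)$. Put $M=\lfloor n/\ln n\rfloor$. The functions $e^{2\pi im(x+j\nu)}$, with $m\neq0$ and $j\ge1$, are orthonormal. The modes $|m|>M$ thus contribute to $S_k$ a term of mean square at most $k/M$. They change $W_n$ by $O(\sqrt{\ln n})$ in probability.

The remaining modes give a term independent of $k$ plus
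\[
\sum_{0<|m|\le M}A_me^{2\pi imk\nu},\qquad |A_m|=\frac1{4\pi|m\sin\pi m\nu|}.
\]
The frequencies $m\nu$ with $|m|\le M$ are separated by $\Delta=\min_{1\le m\le2M}\|m\nu\|$. For every $y$, the probability that $n\Delta\le y$ is at most $4My/n\to0$. Apply Eq.~(\ref{mv}) with an arbitrary constant term $A_0$ and minimize over $A_0$. The variance of this part is then, up to a factor tending to 1 in probability,
\[
\sum_{m=1}^M\frac1{8\pi^2m^2\sin^2\pi m\nu}=\frac1{8\pi^4}\sum_{m=1}^M\frac1{m^2\|m\nu\|^2}+O(1).
\]
Equation~(\ref{borda}) and $\ln M\sim\ln n$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}]
Fix a triple $(J,I,L)$ of the sequence used above, and keep only the chains of $\mathcal R_\eps$ that are good for it. Equation~(\ref{alltime}) holds on them with the constants of this triple, since it uses only Eq.~(\ref{adm}) and $|z-z^*|\le R$. Set
\[
h=(\ln n_*)^{1/6},\qquad n'=\min(n,\lceil hQ\rceil),\qquad N=\lfloor Q/h\rfloor ,
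\]
so that $\ln n'\sim\ln n_*$.

We first replace $n$ by $n'$. At a label $(\sigma,p/q)$ the sequence $S_k$ has period $q$. The quantity $nW_n^2=\min_y\sum_{k\le n}(S_k-y)^2$ is nondecreasing in $n$ and equals $nW_q^2$ when $q$ divides $n$. Hence $W_n=(1+O(q/n))W_q$ for $n\ge q$. Either $n=n'$, or both are at least $hQ\gg q$. In both cases Eq.~(\ref{alltime}) gives
\begin{equation}
\omega_n/\eps=(1+o(1))\,W_{n'}(\sigma,p/q)+O(1)
\label{red}
\end{equation}
throughout the piece, also for $n=\infty$.

We next replace the label by an arbitrary point of its box in Eq.~(\ref{box}). Every Farey gap of order $N$ has an endpoint with denominator above $N/2$. If $|U|>h/N^2$, the other denominator is below $2N/h$. Such gaps have total length $O(1/h)$ in $J$, and by Eq.~(\ref{box}) we may discard them.

Let $(x,\nu)$ and $(\sigma,p/q)$ lie in the same remaining box. For $j\le n'$, the points $x+j\nu$ and $\sigma+jp/q$ differ by at most
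\[
d=\frac1N+\frac{n'h}{N^2}=O(h^4/Q).
\]
The corresponding terms of $S_k$ differ by $O(d)$ unless $\sigma+jp/q$ is within $d$ of a jump of $s$. That happens for at most $(n'/q+1)(2qd+1)=O(h^5)$ indices. Since also $n'd=O(h^5)$,
\begin{equation}
W_{n'}(\sigma,p/q)-W_{n'}(x,\nu)=O(h^5)=o(\ln n_*).
\label{move}
\end{equation}

Let $g(x,\nu)$ and $\Psi$ be continuous with compact support. Lemma~\ref{chain} and Eqs.~(\ref{box}), (\ref{red}) and (\ref{move}) give
\[
\int_{\text{good chains}}g\,\Psi\Big(\frac{\omega_n}{\eps\ln n_*}\Big)dx\,d\nu
=\rho_I\int_{\nu\in J}g\,\Psi\Big(\frac{W_{n'}}{\ln n'}\Big)dx\,d\nu+O(C_{J,I}L^{-9/10})+o(1).
\]
Apply Lemma~\ref{rot} to the right side and then let the triple advance. By Theorem~\ref{area}, the omitted part of $\mathcal R_\eps$ has arbitrarily small measure. Approximating the density of $\mu$ by $g$ in $L^1$ and dividing by $\mu(\mathcal R_\eps)\to\rho$ proves Eq.~(\ref{scal}).
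\end{proof}

Equation~(\ref{scal}) covers growth, crossover and saturation. On $\mathcal R_\eps$ the roughness grows as $\eps\ln n$ until
\begin{equation}
n_x=\eps^{-1/2+o(1)},
\end{equation}
and it remains of order $\eps\ln(1/\eps)$ at all later times. The natural variables for a collapse are $\omega_n/[\eps\ln(1/\eps)]$ and $y=\ln n/\ln(1/\eps)$. In these variables every quantile on $\mathcal R_\eps$ tends to a multiple of $\min(y,\frac12)$.

\section{The phase transition}
\label{s4}

The law of $1/|Z|$ has infinite mean, so an ensemble mean of $\omega_n$ does not describe a typical orbit. We take as order parameter the median $\omega_{\rm med}(n,\eps)$ of $\omega_n$ over the whole ensemble, chaotic orbits included. It vanishes at $\eps=0$, and it requires no prior sorting of orbits into regular and chaotic ones.

\begin{theorem}\label{median}
For every ensemble there are $\eps_0>0$ and $n_0$ such that, for $0<\eps<\eps_0$ and $n_0\le n\le\infty$,
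\[
0.068\,\eps\ln n_*\le\omega_{\rm med}(n,\eps)\le0.108\,\eps\ln n_* .
\]
In particular,
\begin{equation}
0.034\,\eps\ln\frac1\eps\le\omega_{\rm med}(\infty,\eps)\le0.054\,\eps\ln\frac1\eps .
\label{sat}
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal F(y)$ be the probability that $1/|Z|\le y$. Along any sequence with $\eps\to0$ and $n\to\infty$, Theorems~\ref{area} and \ref{law} give
\[
\rho\mathcal F(y)-o(1)\le\mu\Big(\frac{\sqrt{10\pi^3}\,\omega_n}{\eps\ln n_*}\le y\Big)\le\rho\mathcal F(y)+1-\rho+o(1).
\]
The normal distribution has $\mathcal F(1.2)<0.406$ and $\mathcal F(1.9)>0.597$. The upper bound is thus below $\frac12$ at $y=1.2$, and the lower bound is above $\frac12$ at $y=1.9$. Dividing these two values of $y$ by $\sqrt{10\pi^3}=17.60\ldots$ gives the constants.
\end{proof}

Equation~(\ref{sat}) shows that this order parameter vanishes continuously, with the limit $n\to\infty$ taken first. Its saturation exponent is exactly 1, with one logarithmic factor. The susceptibility at the critical point, defined as the difference quotient, diverges:
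\begin{equation}
\frac{\omega_{\rm med}(\infty,\eps)-\omega_{\rm med}(\infty,0)}{\eps}\asymp\ln\frac1\eps .
\end{equation}
For ergodic dynamics, $\omega_\infty$ takes one value almost everywhere and the median equals the mean. Passing to the median therefore leaves unchanged the jump that Ref.~\cite{FL} attributes to ergodicity on the dispersing side.

The islands, which Ref.~\cite{FL} regards as topological defects, behave differently from the order parameter. Their measure jumps from $0$ at $\eps=0$ to at least $\rho$ at $\eps=0^+$, whereas for a smooth perturbation it is $O(\sqrt\eps)$. A typical island has width of order $\eps^{1/2}$ in $x$ and height of order $\eps$ in $\psi$, and Eq.~(\ref{period}) gives the distribution of its period. That period sets the crossover time $n_x$.

Lyapunov exponents vanish on the KAM circles of an area-preserving map. The chaotic sea therefore has measure at most $1-\rho+o(1)$ in every ensemble, where $1-\rho<0.1543$. Since $\omega_\infty\le\pi/2$, we also obtain
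\[
\limsup_{\eps\to0}\int\omega_\infty\,d\mu\le(1-\rho)\frac\pi2<0.243 ,
\]
to be compared with the dispersing plateau $\pi/\sqrt{12}\approx0.907$ of Ref.~\cite{FL}.

The constants in Theorems~\ref{area}--\ref{median} depend neither on the aspect ratio nor on the profile. The profile enters only through the corner angle $\pi/2+\arctan(\eps/4)$, which defines $\eps$. Focusing curvature along the whole wall is not required. For example,
\[
f(x)=-x+(2x)^{2k+1},\qquad k\ge1,
\]
satisfies (N), and the wall is dispersing wherever $|2x|<(4k+2)^{-1/(2k)}$. As $k$ grows, this region covers an arbitrarily large part of the wall, and the profile converges uniformly to the dispersing parabola. For each fixed $k$ the table nevertheless obeys the same critical laws as the focusing stadium.

\section{Summary and conclusions}
\label{s5}

We have proved that the focusing transition in stadium-like billiards is continuous in the median saturation roughness, for the approximate map and for the exact billiard. This order parameter is of order $|b|\ln(1/|b|)$, and its susceptibility diverges logarithmically. The confinement comes from island chains whose KAM circles fill the fraction $3\ln2-\pi^2/8$ of phase space in the limit. On them the roughness follows the law (\ref{scal}), with crossover exponent $-1/2$. The universality class contains every even analytic profile with obtuse corners and $G'''(\frac12)\ne0$.

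The results are asymptotic, and we have not estimated $\eps_0$. They neither confirm nor contradict the fitted exponent $0.28(2)$, which refers to a mean over the chaotic sea at $\eps\gtrsim0.3$ \cite{FL}. It remains open whether the sea keeps a positive measure as $\eps\to0$ and how far its orbits spread. The first of these questions is the analogue for billiards of asking whether the islands of a piecewise rotation have full measure \cite{Ashwin,CGQ}.

\end{document}
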